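\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\mk}{\Bbbk}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{thmA}{Theorem}
\newtheorem{CorA}[thmA]{Corollary}
\newtheorem{QueA}[thmA]{Question}
\theoremstyle{remark}
\newtheorem{ddef}[subsubsection]{Definition}
\newtheorem{ex}[subsubsection]{Example}

\title[No gaps for non-split algebras]{The no-gap theorem for non-split graded algebras}
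\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that there are no gaps in the lengths of the indecomposable modules over a positively graded or triangular algebra over a perfect field. Bongartz proved this property for algebras whose simple modules have only scalar endomorphisms. We also prove it for all representation-finite Artin algebras, for which we answer a question of Ringel: an indecomposable module of length $n\ge2$ generates or cogenerates an indecomposable module of length $n-1$. For artinian rings, gaps do occur.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By theorems of Roiter and Auslander, a representation-infinite Artin algebra has indecomposable modules of arbitrarily large length. These theorems do not say which lengths occur. An algebra has a {\em gap at $n\ge 1$} if it has no indecomposable module of length $n$, although it has a longer one. In \cite{Bo2}, Bongartz proved that finite dimensional algebras over algebraically closed fields have no gaps. The result, called `Brauer-Thrall~0' in \cite[Theorem~29]{Bo4}, is valid over any field $\mk$ provided that the algebra is {\em split}, meaning that all simple modules have endomorphism ring $\mk$. Its proof relies on ray categories and on the theory of multiplicative bases of \cite{BGRS}.

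For representation-finite algebras over algebraically closed fields more is true. By \cite{Bo1}, an indecomposable module $M$ of length $n\ge2$ has an indecomposable submodule or factor module of length $n-1$. In \cite{Ri2}, Ringel observed that this fails for the quiver $D_4$ over the field with two elements. He asked whether, over an arbitrary field, there is still an indecomposable module of length $n-1$ which is {\em generated or cogenerated} by $M$. An affirmative answer would exclude gaps over every field.

In this paper we study these problems without the assumption that the algebra is split. They do not reduce to the split case, since extension of scalars preserves neither length nor indecomposability. New phenomena also appear. For a field extension $K/\mk$ of degree five, the algebra $\left(\begin{smallmatrix}K&K\\0&\mk\end{smallmatrix}\right)$ is wild, while all its proper factor algebras are semisimple.

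\subsection{Overview of main results}
An algebra is {\em triangular} if its Ext-quiver has no oriented cycles. The following result will be proved in Section~\ref{SecGraded}.

\begin{thmA}\label{ThmA}
Let $\Lambda=\bigoplus_{a\ge0}\Lambda_a$ be a finite dimensional graded algebra over a perfect field, with $\Lambda_0$ triangular. If $\Lambda$ has an indecomposable module of length $n\ge2$, then it has one of length $n-1$.
\end{thmA}

The modules in the theorem are not assumed to be graded.

\begin{CorA}\label{CorB}
Consider a finite dimensional algebra over a perfect field which is triangular, or non-negatively graded with semisimple degree zero part, or has radical cube zero. Then it has no gaps. In particular, it is representation-infinite if and only if it has indecomposable modules of every length.
\end{CorA}

The next theorem answers Ringel's question in finite representation type, with no condition on the base ring and no grading. Its second part extends the theorem of \cite{Bo1}. It will be proved in Section~\ref{SecFinite}.

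\begin{thmA}\label{ThmC}
Let $\Lambda$ be a representation-finite Artin algebra and $M$ an indecomposable module of length $n\ge2$.
\begin{enumerate}
\item There is an indecomposable module $N$ of length $n-1$ which is generated or cogenerated by $M$. In particular, $\Lambda$ has no gaps.
\item If the residue fields of the centre of $\Lambda$ are infinite, then $N$ can be taken to be a submodule or a factor module of $M$.
\end{enumerate}
\end{thmA}

Finiteness over the centre cannot be omitted. In Example~\ref{ExArt} we point out that the work of Schofield yields a hereditary artinian ring whose indecomposable modules have lengths $1,2,3$ and $5$.

We do not prove the absence of gaps for all Artin algebras, and Ringel's question remains open in infinite representation type. Over perfect fields, Theorem~\ref{ThmRed} shows that an affirmative answer to the following question would remove the grading hypothesis from Theorem~\ref{ThmA}. Trivial gradings are defined in \ref{DefTriv}.

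\begin{QueA}\label{QueD}
Does every basic minimal representation-infinite algebra over a perfect field, whose quiver has an oriented cycle, admit a non-trivial $\mZ$-grading?
\end{QueA}

\subsection{Coverings and Euler forms}
We follow the strategy of \cite{Bo2} to the extent that we pass to a minimal representation-infinite algebra, unfold it by coverings and conclude with quadratic forms. However, we use neither ray categories nor multiplicative bases, nor a list of critical algebras.

Instead of constructing a universal covering, we iterate $\mZ$-coverings of a hypothetical counterexample until the process stops, as in the tower argument of Papakyriakopoulos \cite{Pa}. The algebra at the top has only trivial gradings. The radical layers theorem of Igusa and Todorov \cite{IT1} then provides a height function on modules, of the kind used for simply connected algebras in \cite{BG}, and hence a preprojective component.

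It remains to treat directed algebras and minimal algebras with a preprojective component. In the split case, these are governed by unit forms and by the tame concealed algebras of \cite{HV}. In our case, roots have different lengths and the form can be indefinite. We resolve the first difficulty by a divisibility argument, and the second by minimising the Euler form over all vectors of a given length.

\subsection{Structure of the paper}
Section~\ref{SecPrel} collects the results we need from the literature. Part~\ref{PartGen} deals with directed algebras in Section~\ref{SecDir}, minimal algebras with a preprojective component in Section~\ref{SecPrep} and algebras with only trivial gradings in Section~\ref{SecTriv}. In Part~\ref{PartApp} we apply this to representation-finite algebras in Section~\ref{SecFinite} and to graded algebras in Section~\ref{SecGraded}.

\section{Preliminaries}\label{SecPrel}

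\subsection{Algebras and modules}
Algebras are Artin algebras over a commutative local artinian ring with residue field $\mk$. By a $\mk$-algebra we mean a finite dimensional one. Modules are finitely generated left modules. We write $\ell(X)$ for the length of a module $X$, and $[X,Y]$ for the length of $\Hom(X,Y)$ over the base ring.

For a basic algebra $A$, we fix a complete set of primitive orthogonal idempotents $e_i$, with projective modules $P_i=Ae_i$ and simple modules $S_i$. We set $d_i=[S_i,S_i]$ and identify $e_iAe_j$ with $\Hom(P_i,P_j)$. The algebra is triangular if and only if the indices can be ordered such that $e_i(\rad A)e_j=0$ unless $i<j$. Each $e_iAe_i$ is then a division ring.

A module is {\em sincere} if every simple module occurs as a composition factor. An algebra is {\em minimal representation-infinite} if it is representation-infinite and its proper factor algebras are not. We write $\tau$ for the Auslander-Reiten translation.

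\subsubsection{}\label{Aus}
If the lengths of the modules in one component of the Auslander-Reiten quiver of a connected algebra are bounded, then the algebra is representation-finite. This is Auslander's theorem, see \cite[Section~VI.1]{ARS}.

\subsection{Paths}
A {\em path} is a non-empty sequence of composable non-zero non-invertible morphisms between indecomposable modules. An indecomposable module $X$ is {\em directing} if there is no path from $X$ to itself. Its {\em depth} is the supremum of the lengths of the paths ending in $X$, and is zero if there are none. Modules of finite depth are directing. If $\Ext^1(X,Y)\neq0$ for indecomposable $X,Y$, then there is a path from $Y$ to $X$, through a summand of the middle term of a non-split extension.

The following is standard, see \cite[Section~2.4]{Ri1} and \cite[Chapter~IX]{ARS}.

\begin{lemma}\label{LemDir}
Let $M$ be a directing $A$-module.
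\begin{enumerate}
\item $\End(M)$ is a division ring and $\Ext^1(M,M)=0=\Ext^2(M,M)$.
\item If $M$ is sincere, then it has projective and injective dimension at most $1$, and $A$ has global dimension at most $2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In part (1), only the last claim is not immediate. If it fails, then $\Ext^1(U,M)\ne0$ for an indecomposable summand $U$ of the syzygy of $M$. This gives a path from $M$ to $U$, which returns to $M$ through a summand of the projective cover.

A module $Y$ has projective dimension at most $1$ if and only if no injective module has a non-zero morphism to $\tau Y$. A sincere module has a non-zero morphism to every indecomposable injective. Hence the criterion is satisfied by $M$, and by each $Y$ with a path to $M$. This includes all indecomposable submodules of projective modules. The claim on the injective dimension is dual.
\end{proof}

\subsection{The Euler form}\label{SecEuler}
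We call a decomposition $N=\bigoplus_{a=1}^sN_a$ into indecomposable modules {\em Ext-free} if $\Ext^1(N_a,N_b)=0$ for $a\ne b$. The following lemma goes back to \cite[Section~2.3]{Ri1}.

\begin{lemma}\label{LemMin}
Let $\cC$ be a class of modules closed under extensions and summands. For every module in $\cC$, there is a module in $\cC$ with the same composition factors which has an Ext-free decomposition.
\end{lemma}
\begin{proof}
Among the candidates, take $N$ with $[N,N]$ minimal. Assume that $N=U\oplus V$ and that $0\to U\to E\to V\to0$ does not split. The projection $N\to V$ does not lift to $E$, so $[N,E]<[N,N]$. Since $[E,E]\le[N,E]$, this contradicts minimality.
\end{proof}

Now let $A$ be triangular of global dimension at most $2$. The Grothendieck group has as basis the classes $\ep_i$ of the $S_i$. For $\beta=\sum\beta_i\ep_i$ we set $|\beta|=\sum\beta_i$, and write $\beta\ge0$ if all $\beta_i\ge0$. The Euler form $\langle X,Y\rangle$ is the alternating sum of the lengths of the $\Ext^j(X,Y)$ over the base ring. We set
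$$(\beta,\gamma)=\langle\beta,\gamma\rangle+\langle\gamma,\beta\rangle\qquad\mbox{and}\qquad q(\beta)=\langle\beta,\beta\rangle.$$
The matrix $\langle\ep_i,\ep_j\rangle$ is triangular with diagonal entries $d_i$. For integral $\beta$, the number $(\beta,\ep_i)$ is divisible by $d_i$, since the groups involved are vector spaces over $\End(S_i)$. Consequently,
\begin{equation}\label{eqStep}
(\beta,\ep_i)<0\;\Rightarrow\; q(\beta+\ep_i)\le q(\beta)\quad\mbox{and}\quad
(\beta,\ep_i)>0\;\Rightarrow\; q(\beta-\ep_i)\le q(\beta).
\end{equation}
For an Ext-free decomposition we have
\begin{equation}\label{eqFree}
\langle N_a,N_b\rangle\ge0\;\mbox{ for $a\ne b$,}\qquad\mbox{so}\qquad q(N)\ge\sum_aq(N_a).
\end{equation}

\subsection{Gradings}\label{SecGr}
Let $A$ be a $\mZ$-graded $\mk$-algebra. We need the following results of Gordon and Green \cite{GG1,GG2}.
\begin{enumerate}
\item An indecomposable graded module is indecomposable as an ungraded module.
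\item Two gradings on an indecomposable module are isomorphic up to a shift.
\item If one module in an Auslander-Reiten component is gradable, then all of them are.
\end{enumerate}
Projective modules are gradable. By (3) and \ref{Aus}, if $A$ is representation-infinite, it thus has indecomposable graded modules of arbitrarily large length.

For a finite set $\Omega$ of simple graded modules, consider the category of graded modules with all composition factors in $\Omega$, with morphisms of degree zero. It has a projective generator, so it is the module category of a basic $\mk$-algebra $A_\Omega$. We call $A_\Omega$ a {\em truncated covering} of~$A$. By (1), every length of an indecomposable $A_\Omega$-module is the length of an indecomposable $A$-module.

\begin{ddef}\label{DefTriv}
A $\mZ$-grading of a basic algebra $A$ is always assumed to have the $e_i$ in degree zero. It is {\em trivial} if there are integers $h_i$ such that each $e_iAe_j$ is concentrated in degree $h_j-h_i$.
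\end{ddef}

\subsection{Radical layers}\label{SecIT}
Let $\Lambda$ be basic and representation-finite. For modules $X,Y$ we set
$$\gr(X,Y)=\bigoplus_{a\ge0}\rad^a(X,Y)/\rad^{a+1}(X,Y),$$
with $\rad$ the radical of the module category. These are the morphism spaces of a $\mk$-linear category $\gr(\Lambda\mbox{-mod})$. We obtain a graded $\mk$-algebra $\Lambda'=\gr(\Lambda,\Lambda)^{\op}$ and graded $\Lambda'$-modules $X'=\gr(\Lambda,X)$. The simple modules of $\Lambda$ and $\Lambda'$ correspond, and $X$ and $X'$ have the same composition multiplicities.

For an indecomposable $Y$, let $E\to Y$ be minimal right almost split. Its kernel is $\tau Y$, which is zero if $Y$ is projective. The radical layers theorem of Igusa and Todorov \cite{IT1}, see also \cite{Iy}, states that
\begin{equation}\label{eqIT}
0\to\gr(-,\tau Y)\to\gr(-,E)\to\gr(-,Y)\to \mathsf S_Y\to0
\end{equation}
is exact, with $\mathsf S_Y$ the simple functor at $Y$. The following consequence is also due to them \cite{IT1,IT2}. We derive it in the form we need.

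\begin{prop}\label{PropIT}
The functor $X\mapsto X'$ is an equivalence from $\gr(\Lambda\mbox{\rm -mod})$ to the category of ungraded $\Lambda'$-modules.
\end{prop}
\begin{proof}
Set $\Gamma=\gr(G,G)^{\op}$, for $G$ the direct sum of the indecomposable modules. Then $\Lambda'=e\Gamma e$, for the idempotent $e$ of the projective summands. By \eqref{eqIT}, $\Gamma$ has global dimension at most $2$. For non-projective $Y$, the same theorem for $\Lambda^{\op}$ shows that
$$0\to\gr(Y,-)\to\gr(E,-)\to\gr(\tau Y,-)$$
is exact. Hence $\Hom_\Gamma(\mathsf S,\Gamma)=0=\Ext^1_\Gamma(\mathsf S,\Gamma)$ for each simple module $\mathsf S$ with $e\mathsf S=0$. For any $\Gamma$-module $U$, the kernel and cokernel of $\Gamma e\otimes_{\Lambda'}eU\to U$ are annihilated by $e$. It follows that multiplication by $e$ is fully faithful on projective $\Gamma$-modules. So $X\mapsto X'$ is fully faithful.

If $I$ is the injective hull of $S_i$, then $I'$ therefore has socle $S_i'$. It also has the same dimension as $e_i\Lambda'$, so it is injective. Each $\Lambda'$-module is thus the kernel of a morphism $X'\to Y'$. The corresponding morphism of projective $\Gamma$-modules has projective kernel, which proves that the functor is dense.
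\end{proof}

\subsubsection{}\label{PosHom}
In particular, for indecomposable $X$ and $Y$, the graded space $\Hom_{\Lambda'}(X',Y')$ lives in non-negative degrees, and its non-zero elements of degree zero are isomorphisms.

\subsection{Tame concealed algebras}\label{SecTame}
Let $A$ be connected, with a preprojective component which contains all indecomposable projective modules and no injective one. Then $A$ is concealed, that is, the endomorphism algebra of a preprojective tilting module over a hereditary algebra, see \cite[Section~4.3]{Ri1} and, for Artin algebras, \cite{Sk}. If $q$ is positive semidefinite, then the hereditary algebra is tame, and the radical of $q$ is generated by a vector $\delta\ge0$. The description of the regular modules by Dlab and Ringel \cite{DR1,DR2} carries over to $A$ by tilting, and gives the following.
\begin{enumerate}
\item Every indecomposable module which is not directing lies in a stable tube. There are no extensions between modules in different tubes.
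\item The modules in a tube are filtered by the modules $E_1,\ldots,E_r$ at its mouth. The classes of the $E_i$ are linearly independent and their sum $\sigma$ is a multiple of $\delta$.
\item If a tube contains a module of class $\beta$, then it contains one of class $\beta+t\sigma$ for each integer $t\ge0$.
\end{enumerate}

\part{General theory}\label{PartGen}

\section{Directed algebras}\label{SecDir}

\subsection{Removing a simple module}
As in \cite{Bo1}, the simple module to be removed is found with the Euler form.

\begin{prop}\label{PropDir}
Let $A$ be a representation-finite $\mk$-algebra for which all indecomposable modules are directing, and let $M$ be sincere, indecomposable and not simple. Then $M$ generates or cogenerates an indecomposable module $N$ of length $\ell(M)-1$. If $\mk$ is infinite, we can take $N$ to be a submodule or a factor module of $M$.
\end{prop}
\begin{proof}
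The algebra is triangular, and Section~\ref{SecEuler} applies by Lemma~\ref{LemDir}. Let $\alpha$ be the class of $M$ and set $d=[M,M]=q(\alpha)$. Since $\sum_i\alpha_i(\alpha,\ep_i)=2d$, there is an index $i$ with $(\alpha,\ep_i)>0$. Set $S=S_i$. As $M$ has projective and injective dimension at most $1$, one of $\Hom(M,S)$ and $\Hom(S,M)$ is non-zero. By duality we may assume it is the first.

First we prove that a module $N$ of class $\alpha-\ep_i$ with an Ext-free decomposition $\bigoplus_{a=1}^sN_a$ is indecomposable. Set $g=\gcd(d,d_i)$. Since $\End(M)$ and $\End(S)$ are division rings, $(\alpha,\ep_i)$ is divisible by both $d$ and $d_i$, and hence at least $dd_i/g$. Therefore
$$q(N)\;\le\; d+d_i-\frac{dd_i}{g}\;=\;g-\frac{(d-g)(d_i-g)}{g}\;\le\; g.$$
On the other hand, $\langle N_a,N\rangle=\langle N_a,M\rangle-\langle N_a,S\rangle$ is divisible by $g$. By \eqref{eqFree} and Lemma~\ref{LemDir}(1), it is at least $q(N_a)>0$. Summing over $a$ gives $q(N)\ge sg$, so $s=1$.

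Now let $\cC$ be the class of modules cogenerated by $M$. As $\Ext^1(M,M)=0$ and $M$ has injective dimension at most $1$, we have $\Ext^1(U,M)=0$ for all $U\in\cC$. Hence $\cC$ is closed under extensions. It contains the kernel of a surjection $M\to S$, so Lemma~\ref{LemMin} provides the desired module $N$.

Finally, assume that $\mk$ is infinite. For a module $U$ of class $\alpha-\ep_i$, consider the $\mk$-variety of pairs $(f,x)\in\Hom(U,M)\times\Hom(M,S)$ such that $f$ is injective, the linear map $y\mapsto yf$ on $\Hom(M,S)$ has kernel of dimension $d_i$, and $xf=0$. For $\mk$-points the second condition follows from the first. The variety has dimension at most $[U,M]+d_i$, and the automorphism group of $U$ acts freely on the fibres of the projection to $\Hom(M,S)$. There are finitely many $U$ up to isomorphism, and every non-zero $x$ occurs for one of them. So one of these projections is dominant. For the corresponding $U$, which is a submodule with $M/U\cong S$, we get
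$$[U,M]-[U,U]\;\ge\;[M,S]-d_i\;=\;[U,S],$$
where the equality uses $\Ext^1(S,S)=0$. The exact sequence
$$0\to\Hom(U,U)\to\Hom(U,M)\to\Hom(U,S)\to\Ext^1(U,U)\to0$$
then shows that $\Ext^1(U,U)=0$. Hence $U$ is indecomposable by the second paragraph.
\end{proof}

\section{Minimal algebras with a preprojective component}\label{SecPrep}

\subsection{Main theorem on preprojective components}

\begin{thm}\label{ThmPrep}
Let $A$ be a basic representation-infinite Artin algebra, such that $A/AeA$ is representation-finite for each idempotent $e\ne0$. If all indecomposable projective modules have finite depth, then $A$ has indecomposable modules of every length.
\end{thm}

We keep these hypotheses throughout the section. They imply that $A$ is connected and triangular.

\begin{lemma}\label{LemPrep}
The algebra $A$ has global dimension at most $2$. It has a preprojective component which contains all indecomposable projective modules and no injective one. Furthermore, there is a non-zero real vector $\xi\ge0$ with $q(\xi)\le0$.
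\end{lemma}
\begin{proof}
Let $\cP$ be the class of indecomposable modules of finite depth. We show that $\tau^{-1}X\in\cP$ for non-injective $X\in\cP$, by induction on the depth of $X$. Each indecomposable summand $Y$ of the middle term of the almost split sequence starting in $X$ is projective, or admits an irreducible morphism $\tau Y\to X$. In both cases $Y\in\cP$. As every non-invertible morphism from an indecomposable module to $\tau^{-1}X$ factors through the middle term, $\tau^{-1}X\in\cP$.

Hence $\cP$ consists of the non-zero modules $\tau^{-r}P_i$, and is closed under irreducible morphisms in both directions. Since $A$ is connected, $\cP$ is a preprojective component. Its lengths are unbounded by \ref{Aus}. Only finitely many indecomposable modules are not sincere, so $\cP$ contains infinitely many sincere modules. Lemma~\ref{LemDir} now bounds the global dimension. The depth of $\tau^{-r}P_i$ is at least $r$, so there are sincere modules of arbitrarily large depth. They all map non-trivially to each indecomposable injective module, which hence cannot be in $\cP$.

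For $X\in\cP$ we have $q(X)=[X,X]$. The division ring $\End(X)$ is constant along $\tau$-orbits, as $\tau$ is an equivalence of stable categories. So $q$ is bounded on $\cP$ while the length is not. The minimum of $q$ on the simplex $\{\xi\ge0\mid|\xi|=1\}$ can therefore not be positive.
\end{proof}

\subsubsection{}\label{Theta}
The following reduction is familiar from the theory of critical forms, see \cite[Chapter~1]{Ri1}. Choose a minimal set of indices $\Theta$ which supports a non-zero real vector $\xi\ge0$ with $q(\xi)\le0$. For the rest of the section, all vectors and modules are supported on $\Theta$. We take $\xi$ such that it minimises $q$ on the simplex of $\Theta$. It lies in the interior, so
\begin{equation}\label{eqXi}
(\xi,\ep_i)=2q(\xi)\le0,\qquad\mbox{for all $i\in\Theta$.}
\end{equation}

\begin{lemma}\label{LemLor}
If $\beta,\gamma\ge0$ are linearly independent, with $q(\beta)\le0$ and $q(\gamma)\le0$, then $(\beta,\gamma)<0$.
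\end{lemma}
\begin{proof}
Both vectors have support $\Theta$. Take $t>0$ maximal with $\gamma-t\beta\ge0$. This vector is non-zero and has smaller support, so $0<q(\gamma-t\beta)\le-t(\beta,\gamma)$.
\end{proof}

\subsection{The indefinite case}

\begin{prop}\label{PropWild}
If $q(\xi)<0$, there are indecomposable modules of every length.
\end{prop}
\begin{proof}
For $n\ge1$, let $m(n)$ be the minimum of $q$ on the integral vectors $\beta\ge0$ with $|\beta|=n$. By \eqref{eqXi}, each such $\beta$ satisfies $(\beta,\xi)<0$, so $(\beta,\ep_i)<0$ for some $i\in\Theta$. By \eqref{eqStep}, the function $m$ is non-increasing.

Fix $n\ge2$ and choose $\beta$ which attains $m(n)$. If $m(n-1)=m(n)=0$, we make a specific choice. We take $\beta=\beta_0+\ep_i$, where $\beta_0$ attains $m(n-1)$ and $(\beta_0,\ep_i)<0$. Then $q(\beta)=q(\beta-\ep_i)=0$, which gives $(\beta,\ep_i)=d_i$. As $(-,\ep_i)$ takes values in $d_i\mZ$, the vector $\beta$ is in this case indivisible.

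By Lemma~\ref{LemMin}, there is a module of class $\beta$ with an Ext-free decomposition. Let $\gamma_1,\ldots,\gamma_s$ be the classes of its summands, and assume that $s\ge2$. We have
$$q(\gamma_a)\ge m(|\gamma_a|)\ge m(n)\qquad\mbox{and}\qquad m(n)\ge\sum_aq(\gamma_a).$$
Hence $m(n)\le0$, and some $\gamma=\gamma_a$ has $q(\gamma)\le0$. Set $\eta=\beta-\gamma$, so that $(\gamma,\eta)\ge0$ by \eqref{eqFree}. From
$$q(\gamma)\;\ge\; m(n)\;=\;q(\gamma)+(\gamma,\eta)+q(\eta)$$
we find $q(\eta)\le0$. Lemma~\ref{LemLor} implies that $\eta$ is a positive multiple of $\gamma$, and then $(\gamma,\eta)\ge0$ forces $q(\gamma)=0$. It follows that $m(n)=0=m(n-1)$ and that $\beta$ is divisible. This contradicts the choice of $\beta$, so $s=1$.
\end{proof}

\subsection{The semidefinite case}
Now assume that $q(\xi)=0$. By \eqref{eqXi}, adding multiples of $\xi$ to a vector does not change $q$. Hence $q$ is positive semidefinite on vectors supported on $\Theta$, and by minimality of $\Theta$ it vanishes only on the line through $\xi$. The integral vectors on this line form $\mZ\delta$, for a vector $\delta\ge0$ with support $\Theta$. We set
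$$\partial\beta=\langle\delta,\beta\rangle=-\langle\beta,\delta\rangle,$$
and let $\mu$ be the least positive value of $q$ on integral vectors.

\begin{lemma}\label{LemDef}
If $\partial\beta\ne0$, an Ext-free decomposition of a module of class $\beta$ has at most $q(\beta)/\mu$ summands. Furthermore, $\Theta$ is the set of all indices.
\end{lemma}
\begin{proof}
Assume that a summand has class in $\mZ\delta$. By \eqref{eqFree}, the class $\gamma$ of each other summand satisfies $\partial\gamma\ge0$ and $-\partial\gamma\ge0$. Then $\partial\beta=0$, a contradiction. So $q$ is at least $\mu$ on each summand, and the first claim follows from \eqref{eqFree}.

The Euler form restricted to $\Theta$ is non-degenerate, so $\partial\ep_i\neq0$ for some $i\in\Theta$. By the first claim and Lemma~\ref{LemMin}, for every $t\ge0$ there is a module of class $t\delta+\ep_i$ with at most $d_i/\mu$ summands. Hence there are arbitrarily long indecomposable modules supported on $\Theta$. The hypothesis on $A$ then implies the second claim.
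\end{proof}

\begin{lemma}\label{LemChain}
For $0<j<|\delta|$ there is an integral vector $\beta_j$ with $0\le\beta_j\le\delta$, $|\beta_j|=j$ and $q(\beta_j)=\mu$.
\end{lemma}
\begin{proof}
Let $\beta\ge0$ be integral with $q(\beta)=\mu$. There is an index $i$ in its support with $(\beta,\ep_i)>0$, and then $q(\beta-\ep_i)\in\{0,\mu\}$ by \eqref{eqStep}. Such vectors $\beta$ exist, since we can add multiples of $\delta$. Repeating the step until $q$ vanishes, we arrive at a vector in $\ep_i+\mZ\delta$ on which $q$ equals $\mu$. So $d_i=\mu$ for some $i$. Now start again from $\delta-\ep_i$. This time, $q$ can only vanish when we reach the zero vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmPrep}]
By Proposition~\ref{PropWild}, we may assume that $q(\xi)=0$. Section~\ref{SecTame} then applies, by Lemmata~\ref{LemPrep} and~\ref{LemDef}. If $\delta$ is a sum of classes of modules in one tube, then \ref{SecTame}(2) shows that $\sigma=\delta$ for that tube.

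A module $X$ of class $\delta$ with an Ext-free decomposition is indecomposable, since $q$ vanishes on each summand by \eqref{eqFree}. As $q(X)=0$, we have $\Ext^1(X,X)\ne0$. So $X$ lies in a tube with $\sigma=\delta$, and all positive multiples of $|\delta|$ occur as lengths.

Now consider a length $t|\delta|+j$, with $t\ge0$ and $0<j<|\delta|$. If $\partial\beta_j\ne0$, then Lemmata~\ref{LemMin} and~\ref{LemDef} give an indecomposable module of class $t\delta+\beta_j$. Assume therefore that $\partial\beta_j=0$. The vectors $\beta_j$ and $\delta-\beta_j$ are shorter than $\delta$, and $q$ takes the value $\mu$ on both. By Lemma~\ref{LemMin} and \eqref{eqFree}, they are classes of indecomposable modules $Y$ and $Z$. We have
$$\langle Y,Z\rangle=-\mu=\langle Z,Y\rangle,$$
so there are non-split extensions in both directions. Hence $Y$ and $Z$ are not directing and lie in the same tube, for which $\sigma=\delta$. That tube contains a module of class $t\delta+\beta_j$.
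\end{proof}

\section{Algebras with only trivial gradings}\label{SecTriv}

\subsection{Main theorem on trivial gradings}

\begin{thm}\label{ThmTriv}
Let $\mk$ be perfect and let $A$ be a basic, triangular, minimal representation-infinite $\mk$-algebra, all of whose $\mZ$-gradings are trivial. Then all indecomposable projective modules have finite depth. Consequently, $A$ has indecomposable modules of every length.
\end{thm}

The gradings needed in the proof come from the next lemma, which uses the notation of Section~\ref{SecIT}.

\begin{lemma}\label{LemStd}
A basic, triangular, representation-finite $\mk$-algebra $B$ is isomorphic to $B'$.
\end{lemma}
\begin{proof}
Take $i\ne j$ with $e_iBe_j\ne0$. The algebra $(e_i+e_j)B(e_i+e_j)$ is representation-finite. By \cite{DR1}, the product of the dimensions of $e_iBe_j$ over the division rings $e_iBe_i$ and $e_jBe_j$ is at most $3$. So $e_iBe_j$ is a simple bimodule. The $\rad^a(P_i,P_j)$ are subbimodules, hence $e_iB'e_j$ is concentrated in one degree $a_{ij}$, and is canonically identified with $e_iBe_j$.

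It remains to compare the two products $e_iBe_j\times e_jBe_l\to e_iBe_l$, for distinct $i,j,l$ such that all three spaces are non-zero. They coincide if $a_{ij}+a_{jl}=a_{il}$. Otherwise the product in $B'$ is zero. The module $B'e_l/B'e_jB'e_l$ then has top $S'_l$, contains $S'_i$ as a composition factor and does not contain $S'_j$. By Proposition~\ref{PropIT}, it is of the form $Z'$, and $Z$ has the corresponding top and composition factors. So $Z$ is a quotient of $Be_l/Be_jBe_l$ with $e_iZ\ne0$. Thus $e_iBe_jBe_l$ is a proper subbimodule of $e_iBe_l$, and the product in $B$ is zero too.
\end{proof}

\subsection{Heights}
Let $A$ be as in Theorem~\ref{ThmTriv}. Fix an index $\omega$ with $\Hom(P_\omega,P_j)=0$ for all $j\ne\omega$. We have $A=B\oplus R\oplus D$, with
$$B=(1-e_\omega)A(1-e_\omega),\qquad R=\rad P_\omega,\qquad D=e_\omega Ae_\omega.$$
Here $D$ is a division algebra and $R$ a $(B,D)$-bimodule. The algebra $B\cong A/Ae_\omega A$ is representation-finite. We regard $B$-modules as $A$-modules.

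\begin{lemma}\label{LemH}
There is an integer valued function $h$ on the isomorphism classes of indecomposable $B$-modules, which increases strictly along non-zero non-invertible morphisms, and takes the same value $h_\omega$ on all indecomposable summands of $R$.
\end{lemma}
\begin{proof}
By Lemma~\ref{LemStd}, Proposition~\ref{PropIT} and \ref{PosHom}, we can grade $B$ and each of its indecomposable modules such that morphisms between the latter have non-negative degree, and the non-zero ones of degree zero are invertible. Grade $R$ as a direct sum of such modules. Then $\End_B(R)$ is the direct sum of its semisimple degree zero part and its radical. Since $\mk$ is perfect, the Wedderburn-Malcev theorem shows that the image of $D^{\op}$ in $\End_B(R)$ is conjugate to a subalgebra of the degree zero part. After transporting the grading of $R$ by an automorphism, $D$ thus acts in degree zero. This defines a grading on $A$.

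By assumption, each $e_iAe_j$ is concentrated in degree $h_j-h_i$, for certain integers $h_i$. Every graded $B$-module $X$ is therefore the direct sum of the submodules $\bigoplus_i(e_iX)_{c-h_i}$, for $c\in\mZ$. If $X$ is indecomposable, with its chosen grading, only one value $c=h(X)$ occurs. Then $\Hom_B(X,Y)$ is concentrated in degree $h(Y)-h(X)$, which proves the first property. The second one holds since $e_iR=e_iAe_\omega$ lies in degree $h_\omega-h_i$.
\end{proof}

\begin{lemma}\label{LemH2}
Let $f:X\to Y$ be a non-zero morphism of indecomposable $A$-modules, where $Y$ is a $B$-module with $h(Y)\le h_\omega$. Then $X$ is a $B$-module.
\end{lemma}
\begin{proof}
Assume that $e_\omega X\ne0$. The subspace $N=(1-e_\omega)X$ is a submodule, and $X/N$ is a direct sum of copies of $S_\omega$. As $\Hom(S_\omega,Y)=0$, the morphism $f$ is non-zero on some indecomposable summand $U$ of $N$. This $U$ is not a summand of $X$. Hence $f|_U$ is not invertible and $\Ext^1(S_\omega,U)\ne0$. The latter space is a quotient of $\Hom(R,U)$. By Lemma~\ref{LemH}, we get $h_\omega\le h(U)<h(Y)$, a contradiction.
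\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmTriv}]
Since $A$ is triangular, each indecomposable projective module equals, or has a path to, a module $P_\omega$ with $\omega$ as above. So it suffices to consider $P_\omega$. A non-invertible morphism from an indecomposable module to $P_\omega$ has image in $R$. By Lemmata~\ref{LemH} and~\ref{LemH2}, all earlier terms of a path ending in $P_\omega$ are thus $B$-modules, with strictly increasing heights bounded by $h_\omega$. As $B$ is representation-finite, the lengths of these paths are bounded. The last claim follows from Theorem~\ref{ThmPrep}.
\end{proof}

\part{Applications}\label{PartApp}

\section{Representation-finite algebras}\label{SecFinite}

\subsection{Artin algebras}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
We may assume that $\Lambda$ is basic and connected, and take its centre as base ring. Consider the graded $\mk$-algebra $\Lambda'$ of Section~\ref{SecIT}. Let $\Omega$ be the set of graded composition factors of $M'$ and set $A=\Lambda'_\Omega$.

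By Proposition~\ref{PropIT} and Section~\ref{SecGr}, every indecomposable $A$-module is a shift of some $X'$. Only finitely many shifts have their composition factors in $\Omega$, so $A$ is representation-finite. By \ref{PosHom}, the shift is strictly monotone along a path. Hence all indecomposable $A$-modules are directing.

We apply Proposition~\ref{PropDir} to the sincere $A$-module $M'$. It gives an indecomposable $\Lambda$-module $N$ of length $n-1$, with a homogeneous injection $N'\to(M')^r$ or a homogeneous surjection $(M')^r\to N'$, where $r=1$ if $\mk$ is infinite. If this morphism has degree $a$, it is represented by a morphism $f$ of $\Lambda$-modules in $\rad^a$. Each module $X=\Hom(\Lambda,X)$ has the finite filtration $\rad^b(\Lambda,X)$. The morphism $f$ raises this filtration by $a$, and its associated graded morphism is the given one. So $f$ is injective, respectively surjective.
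\end{proof}

\subsection{Artinian rings}
The following is a direct consequence of results of Dowbor, Ringel, Simson and Schofield.

\begin{ex}\label{ExArt}
By \cite{DRS}, a bimodule of finite type over two division rings has a dimension sequence $(c_1,\ldots,c_m)$, and passing to a dual bimodule permutes this sequence cyclically. The associated triangular matrix ring is hereditary and artinian. It has precisely $m$ indecomposable modules, with dimension vectors $p_1,\ldots,p_m$ given by
$$p_0=(-1,0),\qquad p_1=(0,1),\qquad p_{t+1}=c_tp_t-p_{t-1}.$$
In \cite[Chapter~13]{Sc}, Schofield constructed a bimodule whose dimension sequence is a cyclic permutation of $(2,2,1,3,1)$. For a suitable iterated dual, the dimension vectors are therefore
$$(0,1),\quad(1,2),\quad(2,3),\quad(1,1),\quad(1,0).$$
This ring has a gap at $4$.
\end{ex}

\section{Graded algebras}\label{SecGraded}

\subsection{Towers of coverings}

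\begin{prop}\label{PropTower}
Let $\cA$ be a class of basic $\mk$-algebras which is closed under factor algebras and truncated coverings. If $\cA$ contains an algebra with a gap at $n$, then it contains a minimal representation-infinite algebra with a gap at $n$, all of whose $\mZ$-gradings are trivial.
\end{prop}
\begin{proof}
We define the {\em valency} of an algebra as the maximum over $i$ of
$$\sum_j\left(\dim_{\mk}\Ext^1(S_i,S_j)+\dim_{\mk}\Ext^1(S_j,S_i)\right).$$
It does not increase when passing to a factor algebra. The same is true for truncated coverings, since an ungraded extension group is the direct sum of the graded ones over all shifts. Let $v$ be the valency of an algebra in $\cA$ with a gap at $n$. Let $\cA_0$ consist of the algebras in $\cA$ of valency at most $v$ with a gap at $n$, such that no proper factor algebra has an indecomposable module of length greater than $n$. This class is not empty. Over its members, every indecomposable module of length greater than $n$ is faithful.

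First we bound the number of simple modules of $A\in\cA_0$. Let $M$ be indecomposable of minimal length greater than $n$, and let $N$ be a maximal submodule, with $M/N=S$. Each indecomposable summand $U$ of $N$ has length at most $n$ and satisfies $\Ext^1(S,U)\ne0$. Its support is connected in the Ext-quiver and contains a neighbour of $S$. Since $M$ is sincere, every vertex is within distance $n$ of $S$. So there are at most $(v+1)^n$ vertices.

Now take $A\in\cA_0$ with the maximal number of simple modules. It is representation-infinite by Theorem~\ref{ThmC}, and its proper factor algebras are representation-finite by \ref{Aus}. Consider a $\mZ$-grading of $A$. By Section~\ref{SecGr}, there is an indecomposable graded module of length greater than $n$. Hence some truncated covering of $A$ has a gap at $n$, and it has a factor algebra $A_1\in\cA_0$. Let $M$ be an indecomposable $A_1$-module of length greater than $n$, viewed as a graded $A$-module. It is faithful over $A$, so each $S_i$ occurs in $M$ in at least one degree. As $A_1$ has no more simple modules than $A$, each $S_i$ occurs in exactly one degree, say $-h_i$. By faithfulness, $e_iAe_j$ is concentrated in degree $h_j-h_i$. So the grading is trivial.
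\end{proof}

\subsection{Main theorem on gaps}

\begin{thm}\label{ThmRed}
Let $\mk$ be a perfect field.
\begin{enumerate}
\item Triangular $\mk$-algebras have no gaps.
\item If some $\mk$-algebra has a gap, then there is a basic minimal representation-infinite $\mk$-algebra which is not triangular and has only trivial $\mZ$-gradings.
\end{enumerate}
\end{thm}
\begin{proof}
Gaps are Morita invariant, so it suffices to consider basic algebras. Factor algebras and truncated coverings of triangular algebras are triangular. If one of them had a gap, Proposition~\ref{PropTower} would yield an algebra contradicting Theorem~\ref{ThmTriv}. This proves part (1). Part (2) follows from part (1) and Proposition~\ref{PropTower}, applied to the class of all basic $\mk$-algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Theorem~\ref{ThmC}, we may assume that $\Lambda$ is representation-infinite. By Section~\ref{SecGr}, there is an indecomposable graded module of length at least $n$. Let $\Omega$ be the set of its graded composition factors.

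A simple graded module is a simple $\Lambda_0$-module placed in one degree. In a non-split graded extension of two of them, the degree of the submodule is at least that of the quotient. If the degrees are equal, we have an extension of $\Lambda_0$-modules. Since $\Lambda_0$ is triangular, so is $\Lambda_\Omega$. By Theorem~\ref{ThmRed}(1), $\Lambda_\Omega$ has an indecomposable module of length $n-1$, and hence so does $\Lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorB}]
The first two cases are instances of Theorem~\ref{ThmA}. Assume that $J=\rad\Lambda$ satisfies $J^3=0$. As the field is perfect, $J$ has a separable complement $\Lambda_0$ in $\Lambda$, and $J^2$ has a $\Lambda_0$-bimodule complement $\Lambda_1$ in $J$. With $\Lambda_2=J^2$, this gives a grading as in Theorem~\ref{ThmA}. The last statement follows from \ref{Aus}.
\end{proof}

\begin{thebibliography}{BGRS}

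\bibitem[ARS]{ARS} M.~Auslander, I.~Reiten, S.O.~Smal\o: Representation theory of Artin algebras. Cambridge Studies in Advanced Mathematics 36, Cambridge University Press, 1995.

\bibitem[BGRS]{BGRS} R.~Bautista, P.~Gabriel, A.V.~Roiter, L.~Salmer\'on: Representation-finite algebras and multiplicative bases. Invent. Math. 81 (1985), 217--285.

\bibitem[Bo1]{Bo1} K.~Bongartz: Indecomposables over representation-finite algebras are extensions of an indecomposable and a simple. Math. Z. 187 (1984), 75--80.

\bibitem[Bo2]{Bo2} K.~Bongartz: Indecomposables live in all smaller lengths. Represent. Theory 17 (2013), 199--225. arXiv:0904.4609.

\bibitem[Bo3]{Bo4} K.~Bongartz: On representation-finite selfinjective algebras, coverings, multiplicative bases\,\ldots\ arXiv:2305.17418.

\bibitem[BG]{BG} K.~Bongartz, P.~Gabriel: Covering spaces in representation-theory. Invent. Math. 65 (1982), 331--378.

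\bibitem[DR1]{DR1} V.~Dlab, C.M.~Ringel: Indecomposable representations of graphs and algebras. Mem. Amer. Math. Soc. 6 (1976), no.~173.

\bibitem[DR2]{DR2} V.~Dlab, C.M.~Ringel: The representations of tame hereditary algebras. In: Representation theory of algebras, Lecture Notes in Pure and Appl. Math. 37, Dekker, 1978, 329--353.

\bibitem[DRS]{DRS} P.~Dowbor, C.M.~Ringel, D.~Simson: Hereditary Artinian rings of finite representation type. In: Representation theory II, Lecture Notes in Math. 832, Springer, 1980, 232--241.

\bibitem[GG1]{GG1} R.~Gordon, E.L.~Green: Graded Artin algebras. J. Algebra 76 (1982), 111--137.

\bibitem[GG2]{GG2} R.~Gordon, E.L.~Green: Representation theory of graded Artin algebras. J. Algebra 76 (1982), 138--152.

\bibitem[HV]{HV} D.~Happel, D.~Vossieck: Minimal algebras of infinite representation type with preprojective component. Manuscripta Math. 42 (1983), 221--243.

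\bibitem[IT1]{IT1} K.~Igusa, G.~Todorov: Radical layers of representable functors. J. Algebra 89 (1984), 105--147.

\bibitem[IT2]{IT2} K.~Igusa, G.~Todorov: A characterization of finite Auslander-Reiten quivers. J. Algebra 89 (1984), 148--177.

\bibitem[Iy]{Iy} O.~Iyama: $\tau$-categories I: Ladders. Algebr. Represent. Theory 8 (2005), 297--321.

\bibitem[Pa]{Pa} C.D.~Papakyriakopoulos: On Dehn's lemma and the asphericity of knots. Ann. of Math. 66 (1957), 1--26.

\bibitem[Ri1]{Ri1} C.M.~Ringel: Tame algebras and integral quadratic forms. Lecture Notes in Math. 1099, Springer, 1984.

\bibitem[Ri2]{Ri2} C.M.~Ringel: Indecomposables live in all smaller lengths. Bull. Lond. Math. Soc. 43 (2011), 655--660. arXiv:0912.5002.

\bibitem[Sc]{Sc} A.H.~Schofield: Representations of rings over skew fields. London Math. Soc. Lecture Note Series 92, Cambridge University Press, 1985.

\bibitem[Sk]{Sk} A.~Skowro\'nski: Generalized standard Auslander-Reiten components without oriented cycles. Osaka J. Math. 30 (1993), 515--527.

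\end{thebibliography}

\end{document}
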